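\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question*}{Motivating Question}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ord}{ord}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}

\title{Hessenberg varieties, spin Toda lattices, and regular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
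Abe and Crooks embedded the Toda lattice into a Mishchenko--Fomenko system on the open symplectic leaf of one family of Hessenberg varieties. Their theorem concerns a one-point coadjoint orbit of a maximal unipotent subgroup $U$. We extend it to every coadjoint orbit of $U$, with integrals that are regular functions and an embedding that intertwines the flows. As a consequence, the theorem holds on the open leaf of every Hessenberg family that has one, and on a torus bundle over every Hessenberg family. The torus bundle cannot be omitted. We exhibit a family in type $E_8$ whose general leaves have codimension one, and whose Toda lattices have nine degrees of freedom but only eight independent regular integrals.
\end{abstract}

\maketitle
{\scriptsize\tableofcontents}

\section{Introduction}

\subsection{Motivation and context}
Let $G$ be a complex semisimple group with Borel subgroup $B$. The Toda Hamiltonians are defined on every coadjoint orbit of $B$. They form a completely integrable system on Kostant's tridiagonal orbit $\cO_{\mathrm{Toda}}$ \cite{K79}, but larger orbits require more integrals. Such integrals were found for generic orbits by Deift--Li--Nanda--Tomei \cite{DLNT} in type $A$, and by Gekhtman--Shapiro \cite{GS} in all types. Damianou--Sabourin--Vanhaecke \cite{DSV} attached an intermediate Toda system to each Hessenberg subspace $H$, and constructed enough rational integrals when $H$ corresponds to the roots of height at most two.

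Each $H$ also determines a Poisson variety $X(H)=G\times_BH$, the total space of a family of Hessenberg varieties. For the subspace $H_0$ corresponding to the simple roots, Abe and Crooks \cite{AC} proved that $X(H_0)$ has an open symplectic leaf, and embedded $\cO_{\mathrm{Toda}}$ into a completely integrable system on it. Their integrable systems consist of \emph{regular} functions, and we keep this requirement throughout.

\begin{question*}
Does the theorem of Abe and Crooks hold for the other Hessenberg families and their Toda lattices?
\end{question*}

\subsection{Overview of main results}\label{ss:overview}
The answer is yes when $X(H)$ has an open leaf, and it is always yes on a torus bundle over $X(H)$. On the leaves of $X(H)$ itself, it is no in general. Our statements use the following data:
\begin{itemize}
\item a semisimple Lie algebra $\fg$ of rank $r$, with adjoint group $G$ and Killing form $\langle\cdot,\cdot\rangle$;
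\item opposite Borel subgroups $B=TU$ and $B_-=TU_-$, of dimension $\ell$;
\item homogeneous free generators $f_1,\dots,f_r$ of $\C[\fg]^G$;
\item non-zero simple root vectors $e_\alpha$, and $\zeta:=-\sum_\alpha e_\alpha$.
\end{itemize}
Gothic letters denote Lie algebras. The Killing form identifies $\fu^*$ with $\fu_-$ and $\fb^*$ with $\fb_-$.

Let $\cO\subseteq\fu_-$ be a coadjoint orbit of $U$, with Kirillov--Kostant--Souriau form $\omega_\cO$. Its \emph{spin Toda lattice} has the phase space, symplectic form and Hamiltonians
\[
\cT(\cO):=T\times\ft\times\cO,\qquad \omega:=-d\langle z,t^{-1}dt\rangle+\omega_\cO,\qquad \sigma_i(t,z,y):=f_i(\zeta+z+\Ad_ty),
\]
where $1\le i\le r$. For a closed irreducible $U$-stable subvariety $Y\subseteq\fu_-$, set
\[
M(Y):=G\times_U(Y+\fb),\qquad \mu:M(Y)\to\fg,\quad[(g,x)]\mapsto\Ad_gx.
\]
Then $M(\cO)$ is symplectic. By the \emph{Mishchenko--Fomenko functions} on a variety over $\fg$, we mean the pullbacks of the polynomials $f_1^\zeta,\dots,f_\ell^\zeta$ recalled in \ref{ss:lie}.

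\begin{theorem}\label{thm:main}
Let $\cO$ be any coadjoint orbit of $U$. The Hamiltonians $\sigma_1,\dots,\sigma_r$ extend to a completely integrable system on $\cT(\cO)$, the Mishchenko--Fomenko functions extend to one on $M(\cO)$, and there is an invariant embedding $\kappa:\cT(\cO)\to M(\cO)$ of these systems.
\end{theorem}

An invariant embedding is an embedding of completely integrable systems in the sense of \cite{AC} that also intertwines the flows (Definition \ref{def:emb}). If $\cO=\{\xi\}$ for a sum $\xi$ of non-zero root vectors over all negative simple roots, then $\cT(\cO)=\cO_{\mathrm{Toda}}$ and $M(\cO)$ is the product of $G$ with the regular Slodowy slice through $\xi$. This is the setting of \cite[Theorem 1]{AC}.

A \emph{Hessenberg subspace} is a $B$-stable subspace $H\subseteq\fg$ containing $\fb$. The Poisson variety $G\times_UH$ is a principal $T$-bundle over $X(H)$, and its symplectic leaves are the $M(\cO)$ with $\cO\subseteq H$.

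\begin{theorem}\label{thm:total}
For every Hessenberg subspace $H$, the Mishchenko--Fomenko functions extend to a completely integrable system on $G\times_UH$. On a general leaf, the system in Theorem \ref{thm:main} can be chosen to consist of restrictions of its members.
\end{theorem}

We now descend to $X(H)$. Its leaves are the varieties $\Upsilon(\cB):=G\times_B(\cB+\fu)$, where $\cB\subseteq H\cap\fb_-$ is a coadjoint orbit of $B$. The Toda Hamiltonians on $\cB$ are $\sigma_i(v):=f_i(\zeta+v)$.

\begin{theorem}\label{thm:leaf}
Let $\cB$ be a coadjoint orbit of $B$ whose stabilizers contain no non-trivial torus. Then Theorem \ref{thm:main} holds with $\cB$ and $\Upsilon(\cB)$ in place of $\cT(\cO)$ and $M(\cO)$. The hypothesis is satisfied whenever $\Upsilon(\cB)$ is open in some $X(H)$.
\end{theorem}

The conclusion can already fail for general leaves of codimension one. We number the simple roots of $E_8$ as in Bourbaki: the nodes $1,3,4,5,6,7,8$ form a chain, and $2$ is joined to $4$.

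\begin{theorem}\label{thm:E8}
Let $\fg$ be of type $E_8$, and let
\[
H:=\fb\oplus\bigoplus_{i=1}^8\fg_{-\alpha_i}\oplus\fg_{-\alpha_2-\alpha_4}\oplus\fg_{-\alpha_4-\alpha_5}\oplus\fg_{-\alpha_5-\alpha_6}.
\]
A general coadjoint orbit $\cB\subseteq H\cap\fb_-$ has dimension $18$ and codimension one. Every regular function on $\cB$ that Poisson-commutes with $\sigma_1,\dots,\sigma_8$ is algebraic over $\C(\sigma_1,\dots,\sigma_8)$. In particular, no completely integrable system on $\cB$ contains the Toda Hamiltonians.
\end{theorem}

We do not classify the orbits with a torus in their stabilizers that nevertheless have enough regular integrals.

\subsection{Connections to other research}
For $\cO=\{\xi\}$, our $\kappa$ differs from the map in \cite{AC}. It is the embedding of the Toda lattice into the universal centralizer that originates in \cite{K79}; see \cite{Tel,Cr,Bal}. The relation between Toda integrals and $B$-invariant functions on $\fg$ appears in \cite{DLNT,GS}, and spin Toda chains are studied as superintegrable systems in \cite{Li}.

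Our integrals are obtained by repeatedly degenerating the commutative algebras of Mishchenko--Fomenko \cite{MF} and Vergne \cite{Ver}. Limits of commutative subalgebras were used by Vinberg \cite{Vin}, and leading terms of integrals by Ziglin \cite{Zig} and Li--Li--Lu \cite{LLL}. The proof of Theorem \ref{thm:E8} uses the birational Weyl group action of Noumi and Yamada \cite{NY}, whose formulas we rederive.

\subsection{Organization}
Section \ref{s:prelim} collects conventions and quoted results. Section \ref{s:inv} constructs commuting $U$-invariant polynomials on $Y+\fb$. Section \ref{s:toda} deduces Theorems \ref{thm:main}--\ref{thm:leaf}, and Section \ref{s:E8} proves Theorem \ref{thm:E8}.

\section{Conventions and preliminaries}\label{s:prelim}

\subsection{Integrable systems and their embeddings}
We work with algebraic varieties over $\C$, and ``commuting'' always refers to a Poisson bracket. A subalgebra is \emph{involutive} if its elements commute. A \emph{completely integrable system} on a smooth irreducible Poisson variety $X$ of generic rank $2k$ is a list of $\dim X-k$ commuting, algebraically independent regular functions.

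\begin{definition}\label{def:emb}
Let $\sigma_1,\dots,\sigma_n$ and $\tau_1,\dots,\tau_{n'}$ be completely integrable systems on symplectic varieties $X$ and $X'$. A locally closed symplectic immersion $\kappa:X\to X'$ is an \emph{invariant embedding} if
\begin{itemize}
\item[(i)] for $i\le n$, we have $\kappa^*\tau_i=\sigma_i$ and the Hamiltonian vector field of $\tau_i$ is tangent to $\kappa(X)$;
\item[(ii)] for $i>n$, the function $\kappa^*\tau_i$ is a polynomial in $\sigma_1,\dots,\sigma_n$.
\end{itemize}
\end{definition}

\subsection{Lie theory and invariant polynomials}\label{ss:lie}
Projections such as $\pi_\ft$ and $\pi_{\fb_-}$ refer to $\fg=\fu_-\oplus\ft\oplus\fu$. The coadjoint actions of $B$ on $\fb_-$ and of $U$ on $\fu_-$ are $\pi_{\fb_-}\circ\Ad$ and $\pi_{\fu_-}\circ\Ad$.

Complete $\zeta$ to a principal $\mathfrak{sl}_2$-triple with semisimple element in $\ft$, and let $S\subseteq\zeta+\fb_-$ be the Slodowy slice through $\zeta$. We use the following theorems of Kostant \cite{K63,K78}. The slice $S$ consists of regular elements and meets each regular adjoint orbit once, and $f_1,\dots,f_r$ are polynomial coordinates on it. The gradients $\nabla f_i(x)$ form a basis of the centralizer $\fg_x$ when $x$ is regular. Finally,
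\begin{equation}\label{eq:kostant}
U_-\times S\to\zeta+\fb_-,\qquad(u,s)\mapsto\Ad_us
\end{equation}
is an isomorphism.

For regular $a\in\fg$, expand the polynomials $f_i(x+ca)$ in powers of $c$. The non-constant coefficients are $\ell$ commuting, algebraically independent polynomials $f_1^a,\dots,f_\ell^a$ \cite{MF,PY}. We number them so that $f_i^a=f_i$ for $i\le r$. They are $T$-invariant if $a\in\ft$.

\subsection{Poisson quotients of $T^*G$}\label{ss:quot}
Give $G\times\fg\cong T^*G$ the form $\Omega=-d\langle x,g^{-1}dg\rangle$. The maps $(g,x)\mapsto\Ad_gx$ and $(g,x)\mapsto x$ to $\fg$ are Poisson up to sign, and functions of the first commute with functions of the second. By orbit reduction \cite[Theorems 6.3.1 and 10.1.1]{OR}, the symplectic leaves of the Poisson quotients $G\times_U\fg$ and $G\times_B\fg$ are the $M(\cO)$ and the $\Upsilon(\cB)$, respectively. The symplectic form of $M(\cO)$ pulls back to
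\begin{equation}\label{eq:form}
\Omega+\pi_{\fu_-}^*\omega_\cO\qquad\text{on }G\times(\cO+\fb).
\end{equation}

The ideal of $Y+\fb$ is generated by functions of $\pi_{\fu_-}x$, whose Hamiltonian vector fields are tangent to the $U$-orbits. Brackets of $U$-invariant functions on $Y+\fb$ or on $G\times(Y+\fb)$ may therefore be computed using arbitrary extensions. In particular, $\C[Y+\fb]^U$ is a Poisson algebra with
\begin{equation}\label{eq:bracket}
\{F,F'\}(x)=\langle x,[\nabla F(x),\nabla F'(x)]\rangle.
\end{equation}

\section{The Poisson algebra $\C[Y+\fb]^U$}\label{s:inv}
Fix a closed irreducible $U$-stable subvariety $Y\subseteq\fu_-$. It may be a single orbit, since orbits of $U$ are closed. Let $2d$ be the dimension of a general orbit in $Y$, and let $\Gamma\subseteq T$ be the stabilizer of $Y$. This section proves the following result.

\begin{proposition}\label{prop:key}
Let $n:=r+\dim Y-d$. There are commuting, algebraically independent $\Gamma$-eigenvectors $F_1,\dots,F_n\in\C[Y+\fb]^U$ with $F_i=f_i$ for $i\le r$.
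\end{proposition}

List root vectors $\epsilon_1,\dots,\epsilon_N$ for the $N=\ell-r$ positive roots in order of non-increasing height. The span $\fu_j$ of the first $j$ satisfies $[\fu,\fu_j]\subseteq\fu_{j-1}$. Put $U_j:=\exp\fu_j$.

\subsection{Two preliminary lemmas}
The first lemma is Vergne's construction \cite{Ver}.

\begin{lemma}\label{lem:vergne}
The algebra $\C[Y]$ has a $\Gamma$-stable involutive subalgebra of transcendence degree $\dim Y-d$.
\end{lemma}

\begin{proof}
Let $Y_j$ be the closure of the image of $Y$ in $\fu_j^*$, and take the algebra generated by all $\C[Y_j]^{U_j}$. It is $\Gamma$-stable. It is involutive because $\C[Y_j]^{U_j}$ commutes with $\C[Y_i]$ for $i\le j$.

Let $y\in Y$ be general, and let $\mathfrak r_j$ be the radical of the form $\langle y,[\cdot,\cdot]\rangle$ restricted to $\fu_j$. Rational invariants of the unipotent group $U_j$ are quotients of regular ones. By Rosenlicht's theorem, the differentials of $\C[Y_j]^{U_j}$ at $y$ therefore span the image of $\mathfrak r_j$ under $\fu\to T_y^*Y$. The sum $\sum_j\mathfrak r_j$ is maximal isotropic \cite[1.12.3]{Dix}, so it has codimension $d$ in $\fu$. The kernel of $\fu\to T_y^*Y$ lies in $\mathfrak r_N$. Hence the image of the sum also has codimension $d$.
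\end{proof}

\begin{lemma}\label{lem:lead}
Let $D$ be a finitely generated domain and $A\subseteq D[q]$ a subalgebra containing $q$. The highest non-zero coefficients of elements of $A$, together with $0$, form a subalgebra of $D$ of transcendence degree at least $\trdeg A-1$. The same holds for the lowest non-zero coefficients.
\end{lemma}

\begin{proof}
These sets are closed under products. They are closed under sums because degrees can be aligned using powers of $q$.

Let $K$ and $E$ be the fraction fields of $D$ and $A$. Give $K(q)$ the valuation $-\deg_q$, respectively $\ord_{q=0}$. Its residue field is $K$, and the residue field $K_0$ of $E$ consists of quotients of the coefficients in question. Elements of $K$ that are algebraically independent over $K_0$ remain so over $E$: scale a relation so that the least valuation of a coefficient is zero, and take residues. Thus
\[
\trdeg K-\trdeg K_0\le\trdeg K+1-\trdeg E.\qedhere
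\]
\end{proof}

\subsection{Reduction by one root at a time}
Give $D_0:=\C[\fg\times Y]$ the Lie--Poisson bracket on $\fg$ and the negative of the Lie--Poisson bracket on $Y$. The diagonal action of $U$ is Hamiltonian, and $\epsilon_j$ has Hamiltonian $p_j(x,y):=\langle x-y,\epsilon_j\rangle$. Set
\[
D_j:=D_0/(p_1,\dots,p_j),\qquad R_j:=D_j^{U_j}.
\]
Each $R_j$ is a Poisson algebra by Hamiltonian reduction. The coordinates $y+\pi_\fb x$ and $p_1,\dots,p_N$ identify $D_N$ with $\C[Y+\fb]$ and $D_{j-1}$ with the polynomial ring $D_j[p_j]$. In particular, all $D_j$ are domains, and $R_N$ is $\C[Y+\fb]^U$ with the bracket \eqref{eq:bracket}. The group $\Gamma$ acts diagonally on these algebras, and each $p_j$ is an eigenvector.

\begin{lemma}\label{lem:step}
Let $A\subseteq R_{j-1}$ be a $\Gamma$-stable involutive subalgebra containing $f_1,\dots,f_r$. Then $R_j$ has a subalgebra with the same three properties and transcendence degree at least $\trdeg A-1$.
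\end{lemma}

\begin{proof}
Put $m:=\trdeg A$ and $p:=p_j\in R_{j-1}$. The derivation $\partial:=\{p,\cdot\}$ of $R_{j-1}$ comes from the action of $\epsilon_j$, so it is locally nilpotent. It is also a derivation of the bracket.

We first replace $A$ by a $\partial$-stable algebra. Let $q$ be a central indeterminate, and let $\widetilde A\subseteq R_{j-1}[q]$ be generated by $q$ and $e^{q\partial}A$. This algebra is involutive and has transcendence degree $m+1$. By Lemma \ref{lem:lead}, its highest coefficients form an algebra $A'$ with $\trdeg A'\ge m$. Taking the top term of a bracket shows that $A'$ is involutive, and $A'$ contains each $f_i$ because $\partial f_i=0$.

For $c\in\C$, the automorphism that acts by $e^{c\partial}$ on coefficients and sends $q$ to $q-c$ preserves $\widetilde A$. Hence $e^{c\partial}A'=A'$ for all $c$, and $\partial A'\subseteq A'$. Each $\gamma\in\Gamma$ rescales $\partial$, so $\gamma$ combined with a rescaling of $q$ preserves $\widetilde A$. Hence $A'$ is $\Gamma$-stable.

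Next let $A'':=(A'\cap\ker\partial)[p]$, which is again involutive and $\Gamma$-stable. We claim that $\trdeg A''\ge m$. This is clear if $\partial A'=0$. Otherwise, the kernel of the locally nilpotent derivation $\partial|_{A'}$ has transcendence degree $\trdeg A'-1$. Moreover, $p$ is transcendental over $A'$, since an element algebraic over $A'$ would commute with $A'$. The claim follows.

Finally, write each non-zero $a\in A''$ as $p^ka_0$, with $a_0\in D_{j-1}$ not divisible by $p$. Since $a$ and $p$ are $U_j$-invariant, so is $a_0$. The elements $a_0$ commute, because $\{p^ka_0,p^lb_0\}=p^{k+l}\{a_0,b_0\}$. Their images under the $\Gamma$-equivariant Poisson homomorphism $D_{j-1}^{U_j}\to R_j$ are the lowest coefficients of $A''\subseteq D_j[p]$. By Lemma \ref{lem:lead}, these form the required subalgebra.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Choose a regular $a\in\ft$. The tensor product of $\C[f_1^a,\dots,f_\ell^a]$ with the algebra of Lemma \ref{lem:vergne} is a $\Gamma$-stable involutive subalgebra of $R_0$, of transcendence degree $\ell+\dim Y-d$. After $N=\ell-r$ applications of Lemma \ref{lem:step}, we obtain a $\Gamma$-stable involutive subalgebra of $R_N$ that contains the $f_i$ and has transcendence degree at least $n$. It is spanned by $\Gamma$-eigenvectors.

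The $f_i$ are algebraically independent on $Y+\fb$, because the polynomials $z\mapsto f_i(y+z)$ on $\ft$ have the independent top-degree parts $f_i|_\ft$. We may thus complete them to $n$ algebraically independent eigenvectors.
\end{proof}

\section{The Toda lattices and Hessenberg families}\label{s:toda}

\subsection{A preliminary morphism}
Define $\psi:B\times\fb_-\to\fg$ by $\psi(b,v):=\Ad_b(\zeta+v)$.

\begin{lemma}\label{lem:psi}
The morphism $\psi$ is smooth. The projection of $\ker d_{(b,v)}\psi$ to $\fb_-$ is spanned by the Hamiltonian vectors at $v$ of the functions $f_i(\zeta+\cdot)$. The fibre of $\psi$ over any regular semisimple element is non-empty and irreducible.
\end{lemma}

\begin{proof}
By equivariance, we may take $b=1$. Put $L:=\zeta+v$, so that $d\psi(\epsilon,w)=[\epsilon,L]+w$. If this vanishes, then $w\in\fb_-$ is annihilated by all $d_Lf_i$. By \eqref{eq:kostant}, $w=[\epsilon',L]$ for a unique $\epsilon'\in\fu_-$. The assignment $(\epsilon,w)\mapsto\epsilon+\epsilon'$ thus identifies $\ker d\psi$ with $\fg_L$. Its dimension is $r=2\ell-\dim\fg$, so $\psi$ is smooth. The element $\nabla f_i(L)\in\fg_L$ corresponds to $\epsilon=\pi_\fb\nabla f_i(L)$ and $w=-\pi_{\fb_-}[\epsilon,v]$. Up to sign, this $w$ is the Hamiltonian vector of $f_i(\zeta+\cdot)$.

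Now let $x=\Ad_{g_0}s$ be regular semisimple, with $s\in S$. The stabilizer $G_s$ is a maximal torus, and \eqref{eq:kostant} identifies $\psi^{-1}(x)$ with the open subset $BU_-\cap g_0G_s$ of $g_0G_s$. To see that it is non-empty, choose a $G_s$-fixed point in the closure of $G_sg_0^{-1}B\subseteq G/B$. Write it as $u\dot wB$, with $u\in U_-$ and $\dot w$ normalizing $T$. Then $\Ad_u^{-1}s$ lies in both $\zeta+\fb_-$ and $\Ad_{\dot w}\fb$. The latter therefore contains every simple root space, so $\dot w\in T$. The orbit closure thus meets the open cell $U_-B/B$, and hence so does the orbit.
\end{proof}

\subsection{The integrable system on $M(Y)$}
Let $F_1,\dots,F_n\in\C[Y+\fb]^U$ be any commuting, algebraically independent functions with $n=r+\dim Y-d$ and $F_i=f_i$ for $i\le r$. Define
\begin{equation}\label{eq:tau}
\tau_i([(g,x)]):=F_i(x)\quad(1\le i\le n),\qquad\tau_{n+j}:=\mu^*f^\zeta_{r+j}\quad(1\le j\le\ell-r).
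\end{equation}
Since $\tau_i=\mu^*f_i$ for $i\le r$, this list contains all the Mishchenko--Fomenko functions.

\begin{proposition}\label{prop:M}
If $Y$ is smooth, then \eqref{eq:tau} is a completely integrable system on $M(Y)$.
\end{proposition}

\begin{proof}
The functions commute by \ref{ss:quot}. Their number $\ell+\dim Y-d$ is correct, as $M(Y)$ has dimension $2\ell+\dim Y$ and generic rank $2\ell+2d$.

The map $\mu$ is dominant because the $f_i$ are independent on $Y+\fb$. At a general $(g,x)$, the element $x$ is therefore regular, the $dF_i$ are independent at $x$, and the $df_j^\zeta$ are independent at $\Ad_gx$. Suppose that $\sum c_id\tau_i=0$ there. Varying only $g$, we see that $\sum_jc_{n+j}df^\zeta_{r+j}$ annihilates the tangent space of the adjoint orbit. It is thus a combination of $df_1,\dots,df_r$, which forces all $c_{n+j}$ to vanish. The remaining $c_i$ then vanish as well.
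\end{proof}

\subsection{The embedding $\cT(\c O)\hookrightarrow M(\cO)$}\label{ss:emb}
For $(t,z,y)\in\cT(\cO)$, use \eqref{eq:kostant} to write
\[
L:=\zeta+z+\Ad_ty=\Ad_us,\qquad u\in U_-,\ s\in S.
\]
Note that $\Ad_t^{-1}L\in y+\fb$, and define
\[
\kappa(t,z,y):=[(u^{-1}t,\Ad_t^{-1}L)].
\]
We have $\mu(\kappa(t,z,y))=s$, so that $\kappa$ sends each level set of $(\sigma_1,\dots,\sigma_r)$ into one fibre of $\mu$.

\begin{proposition}\label{prop:kappa}
The map $\kappa$ is a locally closed symplectic immersion, and its image is open in $\mu^{-1}(S)$.
\end{proposition}

\begin{proof}
The map $(u,t,x)\mapsto[(u^{-1}t,x)]$ identifies $U_-\times T\times(\cO+\fb)$ with an open subset of $M(\cO)$. Such a point lies in $\mu^{-1}(S)$ exactly when $\Ad_tx\in\Ad_uS$. By \eqref{eq:kostant}, this means that $\Ad_tx=\zeta+z+\Ad_ty$ with $z=\pi_\ft x$ and $y=\pi_{\fu_-}x$, and that $u$ is as above. So $\kappa$ is an isomorphism onto an open subset of $\mu^{-1}(S)$.

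For $g=u^{-1}t$ and $x=\Ad_t^{-1}L$, we have
\[
\langle x,g^{-1}dg\rangle=\langle z,t^{-1}dt\rangle-\langle L,du\,u^{-1}\rangle=\langle z,t^{-1}dt\rangle-\langle\zeta,du\,u^{-1}\rangle.
\]
The last term is closed because $\zeta$ is orthogonal to $[\fu_-,\fu_-]$. Hence \eqref{eq:form} pulls back to $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Propositions \ref{prop:key} and \ref{prop:M} with $Y=\cO$, so that $n=r+d=\frac12\dim\cT(\cO)$. For $i\le n$, put
\[
\sigma_i:=\kappa^*\tau_i=F_i(\Ad_t^{-1}L).
\]
The first $r$ of these are the Toda Hamiltonians. The $U$-conjugates of the elements $\Ad_t^{-1}L$ make up $\mathrm{image}(\psi)\cap(\cO+\fb)$, which is open and dense in $\cO+\fb$ by Lemma \ref{lem:psi}. The $\sigma_i$ are therefore algebraically independent.

For $i\le n$, the function $\tau_i$ commutes with $\mu^*\C[\fg]$. Its flow thus preserves $\mu^{-1}(S)$, and its Hamiltonian vector field is tangent to the image of $\kappa$. Since $\kappa$ is symplectic, this vector field restricts to that of $\sigma_i$. In particular, $\{\sigma_i,\sigma_j\}=\kappa^*\{\tau_i,\tau_j\}=0$. Lastly, $\mu\circ\kappa$ takes values in $S$, so each $\kappa^*\tau_{n+j}$ is a polynomial in $\sigma_1,\dots,\sigma_r$.
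\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:total}]
Apply Propositions \ref{prop:key} and \ref{prop:M} with $Y=H\cap\fu_-$. A general orbit $\cO$ has codimension $\dim Y-2d$ in $Y$, so at least $r+d$ of the $F_i$ remain independent on $\cO+\fb$. These can be chosen to include $f_1,\dots,f_r$, and the preceding proof applies to them.
\end{proof}

\begin{remark}
The variety $X(H)$ itself has no completely integrable system if $\dim H>\dim H_0=\ell+r$. Its moment map $\mu_H:X(H)\to\fg$ is projective, so regular functions are locally constant on the fibres. Integrability would then make $\ker d\mu_H$ an isotropic subspace tangent to the leaf at a general point. Its symplectic orthogonal is the tangent space of the $G$-orbit, which meets $\ker d\mu_H$ in dimension at most $r$. This gives $\dim H-\ell\le r$.
\end{remark}

\subsection{Descent to the leaves of $X(H)$}

\begin{proof}[Proof of Theorem \ref{thm:leaf}]
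Choose a $U$-orbit $\cO\subseteq\pi_{\fu_-}\cB$. Its stabilizer $\Gamma\subseteq T$ is the image in $B/U$ of the $B$-stabilizer of any point of $\cO\subseteq\fu^*$. If $\Gamma$ were infinite, that $B$-stabilizer would contain a non-trivial torus. After conjugation by $U$, a non-trivial subtorus of $T$ would fix some $y\in\cO$, and hence every point of $y+\ft$. But $y+\ft$ meets $\cB$. So $\Gamma$ is finite.

For $y\in\cO$, the stabilizer $U_y$ acts on $y+\ft\subseteq\fb^*$ through translations by $\pi_\ft[\fu_y,y]$. An element $\epsilon\in\ft$ is orthogonal to this subspace if and only if $[\epsilon,y]\in T_y\cO$, that is, $\epsilon\in\mathrm{Lie}(\Gamma)=0$. Thus $U$ is transitive on $\ft+\cO$, and $\cB=\ft+\Ad_T\cO$. It follows that the maps
\[
\cT(\cO)\to\cB,\quad(t,z,y)\mapsto z+\Ad_ty,\qquad\text{and}\qquad M(\cO)\to\Upsilon(\cB)
\]
are the quotients by the free $\Gamma$-actions
\[
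\gamma\cdot(t,z,y)=(t\gamma^{-1},z,\Ad_\gamma y),\qquad\gamma\cdot[(g,x)]=[(g\gamma^{-1},\Ad_\gamma x)].
\]

The second quotient map is symplectic, being \'etale and Poisson. For the first, $T$-invariance lets us work at $(1,z,y)$. The coadjoint vector field of $\epsilon\in\ft$ lifts there to $(\epsilon,0,0)$, and that of $\epsilon\in\fu$ lifts to $(0,\pi_\ft[\epsilon,y],\pi_{\fu_-}[\epsilon,y])$. On two such lifts, $\omega$ takes the value $\langle y,[\epsilon,\epsilon']\rangle=\langle z+y,[\epsilon,\epsilon']\rangle$. This is the symplectic form of $\cB$.

The $F_i$ in Proposition \ref{prop:key} are $\Gamma$-eigenvectors. Replacing $F_i$ by $F_i^{|\Gamma|}$ for $i>r$ makes both integrable systems $\Gamma$-invariant. Since $\kappa$ is $\Gamma$-equivariant, the systems and the invariant embedding descend.

If $\Upsilon(\cB)$ is open in $X(H)$, then $T_v\cB=H\cap\fb_-\supseteq\ft$ for $v\in\cB$. The stabilizer $\fb_v$ is orthogonal to this space, so it lies in $\fu$. This proves the last assertion.
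\end{proof}

\section{A Hessenberg family in type $E_8$}\label{s:E8}

\subsection{From integrals to invariants}
The following lemma holds for any $\fg$ and any coadjoint orbit $\cB$.

\begin{lemma}\label{lem:descent}
Let $\sigma\in\C[\cB]$ commute with $\sigma_1,\dots,\sigma_r$. There is a $B$-invariant regular function $F$ on the regular semisimple locus of $\cB+\fu$ such that $\sigma(v)=F(\zeta+v)$ wherever the right side is defined.
\end{lemma}

\begin{proof}
We have $\psi^{-1}(\cB+\fu)=B\times\cB$. By Lemma \ref{lem:psi}, $\psi$ is smooth and surjective over the regular semisimple locus, with irreducible fibres. The same lemma shows that the $B$-invariant function $(b,v)\mapsto\sigma(v)$ has zero derivative along these fibres. It is therefore constant on them, and it descends.
\end{proof}

\subsection{The general orbits}
Let $\fg$ and $H$ be as in Theorem \ref{thm:E8}. Take Chevalley generators $e_i,h_i,e_{-i}$, with simple reflections $s_i$ and fundamental weights $\varpi_i$. Rescaling the Killing form is harmless, so we assume that $\langle e_i,e_{-i}\rangle=1$. For $x\in H$, put
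\[
\lambda:=\pi_\ft x,\qquad a_i:=\alpha_i(\lambda),\qquad x_i:=\langle x,e_i\rangle,\qquad x_{ij}:=\langle x,[e_i,e_j]\rangle=-x_{ji}.
\]
Only $x_{24},x_{45},x_{56}$ and their negatives can be non-zero among the $x_{ij}$. The element $\exp(ce_i)$ fixes all $x_{jk}$ and acts by
\begin{equation}\label{eq:action}
\lambda\mapsto\lambda+cx_ih_i,\qquad x_j\mapsto x_j-cx_{ij}.
\end{equation}

The space $H\cap\fb_-$ has dimension $19$. Let $\Sigma$ be its $U$-stable affine subspace
\[
x_1=x_3=x_7=x_8=x_{24}=x_{45}=x_{56}=1.
\]
The seven roots involved are linearly independent, so $\Ad_T\Sigma$ is open in $H\cap\fb_-$. As coordinates on $\Sigma$, we use $\lambda$ and
\[
p:=x_2,\qquad q:=x_4,\qquad p':=x_2+x_5,\qquad q':=x_6.
\]
The stabilizer of $\Sigma$ in $T$ is a one-dimensional torus $T_0$. It acts on $p,q,p',q'$ with weights $1,-1,1,-1$. Set
\[
P:=pq,\qquad P':=p'q',\qquad\nu:=\varpi_2-\varpi_4+\varpi_5-\varpi_6.
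\]

By \eqref{eq:action}, the function $P+P'+\nu(\lambda)$ on $\Sigma$ is invariant under $T_0U$. Each of its level sets is one $U$-orbit. Indeed, \eqref{eq:action} moves any point to one with $p=q=p'=q'=0$. The root subgroups of the seven roots above then translate $\lambda$ along the corresponding coroots, which span $\ker\nu$. The $B$-orbits in $\Ad_T\Sigma$ therefore have dimension $11+7=18$.

Fix one such orbit $\cB$, on which $P+P'+\nu(\lambda)=c_0$ along $\Sigma$. The fibre of $\cB\cap\Sigma$ over $\lambda\in\ft$ is the irreducible quadric
\[
Z_\lambda=\{(p,q,p',q')\in\C^4:P+P'=c_0-\nu(\lambda)\}.
\]

\subsection{Birational reflections}
Let $x\in Z_\lambda$ with $x_i\ne0$. The sum of the negative root spaces other than $\fg_{-\alpha_i}$ is stable under $\exp(ce_i)$. The $\fu$-component of $\Ad_{\exp(ce_i)}x$ is therefore $-c(a_i+cx_i)e_i$, and it vanishes for $c=-a_i/x_i$. We obtain a rational map
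\[
Z_\lambda\dashrightarrow Z_{s_i\lambda},\qquad x_j\mapsto x_j+a_ix_{ij}/x_i,
\]
which sends each point to a conjugate under the \emph{adjoint} action of $U$.

Now let $F$ be a $B$-invariant regular function on the regular semisimple locus of $\cB+\fu$. If $\lambda$ is regular, then $Z_\lambda$ lies in this locus. The restriction $F_\lambda$ of $F$ to $Z_\lambda$ is $T_0$-invariant, so it is a polynomial in $P$, $P'$, $pq'$ and $p'q$. Put $z:=p/p'$, so that $pq'=zP'$ and $p'q=P/z$. Regarding $P'$ as $c_0-\nu(\lambda)-P$, we obtain a unique finite expansion
\[
F_\lambda(z,P)=\sum_{m\in\mathbb Z}z^mG_{m,\lambda}(P),
\]
with polynomial coefficients satisfying
\begin{equation}\label{eq:poly}
(P')^m\mid G_{m,\lambda}\quad\text{and}\quad P^m\mid G_{-m,\lambda}\qquad(m>0).
\end{equation}
The invariance of $F$ under the rational maps above reads
\begin{align}
F_\lambda(z,P)&=F_{s_i\lambda}(z,P)\qquad(i=1,3,7,8),\label{eq:s0}\\
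F_\lambda(z,P)&=F_{s_2\lambda}(z,P+a_2),\label{eq:s2}\\
F_\lambda(z,P)&=F_{s_4\lambda}\bigl(z(P-a_4)/P,\ P-a_4\bigr),\label{eq:s4}\\
F_\lambda(z,P)&=F_{s_5\lambda}\bigl(z,\ P-a_5z/(1-z)\bigr),\label{eq:s5}\\
F_\lambda(z,P)&=F_{s_6\lambda}\bigl(zP'/(P'-a_6),\ P\bigr).\label{eq:s6}
\end{align}

\subsection{The absence of a ninth integral}

\begin{proposition}\label{prop:const}
The function $F_\lambda$ is constant for general $\lambda$.
\end{proposition}

\begin{proof}
Let $m>0$. Comparing coefficients of $z^m$ in \eqref{eq:s4} gives
\[
P^mG_{m,\lambda}(P)=(P-a_4)^mG_{m,s_4\lambda}(P-a_4).
\]
So $(P-a_4)^m$ divides $G_{m,\lambda}$ for every regular $\lambda$. Apply \eqref{eq:s0} with $i=3$ and then with $i=1$, and recall \eqref{eq:poly}. We find that $G_{m,\lambda}$ is divisible by the $m$th power of each of
\begin{equation}\label{eq:four}
P',\qquad P-a_4,\qquad P-a_4-a_3,\qquad P-a_4-a_3-a_1.
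\end{equation}
Similarly, \eqref{eq:s6} gives $(P')^mG_{-m,\lambda}=(P'-a_6)^mG_{-m,s_6\lambda}$. Apply \eqref{eq:s0} with $i=7$ and then with $i=8$, noting that $s_7$ and $s_8$ fix $\nu$. Together with \eqref{eq:poly} and \eqref{eq:s2}, this shows that $G_{-m,\lambda}$ is divisible by the $m$th power of each of
\begin{equation}\label{eq:five}
P,\qquad P+a_2,\qquad P'-a_6,\qquad P'-a_6-a_7,\qquad P'-a_6-a_7-a_8.
\end{equation}
For general $\lambda$, the linear polynomials within each list have distinct roots. To separate those involving $P'$ from the others, use $\nu(h_6)=-1$ in \eqref{eq:four} and $\nu(h_2)=1$ in \eqref{eq:five}.

Assume that $F_\lambda\ne0$, and let $k$ be its degree in $P$. The divisibilities imply
\begin{equation}\label{eq:range}
G_{m,\lambda}=0\quad\text{unless}\quad-k/5\le m\le k/4.
\end{equation}
The coefficient $g(z)$ of $P^k$ is thus a non-zero Laurent polynomial whose exponents lie in an interval of length $9k/20$. Writing $\ord$ for the order at $z=1$, we get $\ord g\le9k/20$.

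On the other hand, put $\phi:=a_5z/(1-z)$. By \eqref{eq:s5}, both $F_\lambda(z,P)$ and $F_\lambda(z,P+\phi)$ have coefficients that are regular at $z=1$. Factor $F_\lambda=g\prod_{j=1}^k(P-\rho_j)$ over the field of Puiseux series in $z-1$. Gauss's lemma yields
\[
\ord g+\sum_j\min(0,\ord\rho_j)\ge0,\qquad\ord g+\sum_j\min(0,\ord(\rho_j-\phi))\ge0.
\]
Since $\ord\phi=-1$, at least one of $\rho_j$ and $\rho_j-\phi$ has order at most $-1$ for each $j$. Adding the two inequalities gives $\ord g\ge k/2$.

Hence $k/2\le9k/20$, so that $k=0$. By \eqref{eq:range}, $F_\lambda$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E8}]
Let $\sigma\in\C[\cB]$ commute with the Toda Hamiltonians, and take $F$ from Lemma \ref{lem:descent}. By Proposition \ref{prop:const}, the restriction of $F$ to $\cB\cap\Sigma$ is a rational function of $\lambda$. We also have $f_i(x)=f_i(\lambda)$ for $x\in\fb_-$, and $\C(\ft)$ is algebraic over $\C(f_1,\dots,f_8)$. So a non-trivial polynomial relation $Q(F,f_1,\dots,f_8)=0$ holds on $\cB\cap\Sigma$. By $B$-invariance, it holds on the regular semisimple part of $\Ad_U\cB$.

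The map $U\times\fb_-\to\fg$, $(u,v)\mapsto\Ad_uv$, is \'etale wherever $\pi_\ft v$ is regular, and the preimage of $\cB+\fu$ is $U\times\cB$. Thus $\Ad_U\cB$ is dense in $\cB+\fu$, and the relation holds wherever $F$ is defined. By Lemma \ref{lem:psi}, $\zeta+v$ is regular semisimple for general $v\in\cB$, and $\sigma_1,\dots,\sigma_8$ are algebraically independent. We conclude that $Q(\sigma,\sigma_1,\dots,\sigma_8)=0$, so $\sigma$ is algebraic over $\C(\sigma_1,\dots,\sigma_8)$. A completely integrable system on $\cB$ would need nine independent functions.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} H. Abe and P. Crooks, \emph{Hessenberg varieties, Slodowy slices, and integrable systems}, arXiv:1807.07792.
\bibitem{Bal} A. B\u{a}libanu, \emph{The partial compactification of the universal centralizer}, Selecta Math. 29 (2023).
\bibitem{Cr} P. Crooks, \emph{Kostant--Toda lattices and the universal centralizer}, arXiv:1904.02842.
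\bibitem{DSV} P. Damianou, H. Sabourin and P. Vanhaecke, \emph{Intermediate Toda systems}, Regul. Chaotic Dyn. 20 (2015), 277--292.
\bibitem{DLNT} P. Deift, L. C. Li, T. Nanda and C. Tomei, \emph{The Toda flow on a generic orbit is integrable}, Comm. Pure Appl. Math. 39 (1986), 183--232.
\bibitem{Dix} J. Dixmier, \emph{Enveloping algebras}, North-Holland, 1977.
\bibitem{GS} M. Gekhtman and M. Shapiro, \emph{Noncommutative and commutative integrability of generic Toda flows in simple Lie algebras}, Comm. Pure Appl. Math. 52 (1999).
\bibitem{K63} B. Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. 85 (1963).
\bibitem{K78} B. Kostant, \emph{On Whittaker vectors and representation theory}, Invent. Math. 48 (1978).
\bibitem{K79} B. Kostant, \emph{The solution to a generalized Toda lattice and representation theory}, Adv. Math. 34 (1979).
\bibitem{Li} H. Li, \emph{Spin Toda systems and $N$-point spherical Whittaker functions}, arXiv:2610.32149.
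\bibitem{LLL} Y. Li, Y. Li and J.-H. Lu, \emph{Polynomial integrable systems from cluster structures}, arXiv:2411.18904.
\bibitem{MF} A. Mishchenko and A. Fomenko, \emph{Euler equations on finite-dimensional Lie groups}, Math. USSR-Izv. 12 (1978).
\bibitem{NY} M. Noumi and Y. Yamada, \emph{Birational Weyl group action arising from a nilpotent Poisson algebra}, in Physics and Combinatorics 1999, World Scientific, 2001.
\bibitem{OR} J.-P. Ortega and T. Ratiu, \emph{Momentum maps and Hamiltonian reduction}, Birkh\"auser, 2004.
\bibitem{PY} D. Panyushev and O. Yakimova, \emph{The argument shift method and maximal commutative subalgebras of Poisson algebras}, Math. Res. Lett. 15 (2008).
\bibitem{Tel} C. Teleman, \emph{Gauge theory and mirror symmetry}, Proc. ICM Seoul 2014, Vol. II.
\bibitem{Ver} M. Vergne, \emph{La structure de Poisson sur l'alg\`ebre sym\'etrique d'une alg\`ebre de Lie nilpotente}, Bull. Soc. Math. France 100 (1972).
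\bibitem{Vin} E. Vinberg, \emph{On certain commutative subalgebras of a universal enveloping algebra}, Math. USSR-Izv. 36 (1991).
\bibitem{Zig} S. Ziglin, \emph{Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics. I}, Funct. Anal. Appl. 16 (1982).
\end{thebibliography}

\end{document}
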